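\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\title{Modica's estimate and the Farina--Oc\'ariz splitting theorems from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farina and Oc\'ariz proved that a complete manifold with nonnegative Ricci curvature splits off a line if a nonconstant bounded solution of a semilinear Poisson equation attains equality in Modica's estimate at one point. We give a short proof of this theorem, of its local version and of the estimate itself. All three come from one identity. An explicit barrier turns it into the estimate, with no preliminary gradient bound, and in the equality case it says directly that the unit normal to the level sets is parallel.
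\end{abstract}

\section{Introduction and Main Results}

In what follows $(\M,g)$ is a smooth Riemannian manifold of dimension $m\ge2$. It is connected and complete, has no boundary, and satisfies $\Ric\ge0$. Given $F\in C^2(\R)$, we write $f=F'$ and study bounded solutions of
\begin{equation}\label{eq:poisson}
\Delta u=f(u)\qquad\text{on }\M.
\end{equation}
When $F\ge0$, such solutions satisfy
\begin{equation}\label{eq:modica}
\tfrac12|\nabla u|^2\le F(u)\qquad\text{on }\M.
\end{equation}
This is due to Modica \cite{Mo} in $\R^m$ and to Ratto and Rigoli \cite{RR} on manifolds. Our aim is a simpler proof of the following description of the equality case.

\begin{thm}[Farina--Oc\'ariz \cite{FO}]\label{thm:global}
Assume that $F\ge0$, and let $u\in C^3(\M)$ be a nonconstant bounded solution of \eqref{eq:poisson} for which \eqref{eq:modica} is an equality at some point $x_0$. Then $\M$ is isometric to a product $\N\times\R$, with $\N$ a totally geodesic, isoparametric hypersurface of nonnegative Ricci curvature. In this product $u(p,s)=\varphi(s)$, where $\varphi$ is bounded, strictly monotone and solves $\varphi''=f(\varphi)$.
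\end{thm}

\begin{remark}
In $\R^m$ the result goes back to Caffarelli, Garofalo and Segala \cite{CGS}. On compact manifolds, related splitting theorems were later found for quasilinear equations \cite{GZ} and for eigenfunctions \cite{XX}.
\end{remark}

We do not take \eqref{eq:modica} for granted. We prove it in the following form, also stated in \cite{FO}, where $F$ may have any sign.

\begin{prop}\label{prop:estimate}
Every bounded solution $u\in C^3(\M)$ of \eqref{eq:poisson} satisfies
\begin{equation}\label{eq:refined}
\tfrac12|\nabla u|^2\le F(u)-c_u\quad\text{on }\M,
\qquad\text{where } c_u:=\inf_{\M}F(u).
\end{equation}
\end{prop}

\begin{remark}
In \cite{FO} the compact case is quoted from \cite{FV}. The noncompact case is deduced from \cite[Theorem B]{RR} and two further results, namely $\sup|\nabla u|<\infty$ and $\inf|\nabla u|=0$ (see \cite{FMV}). Here one comparison with a barrier replaces all four inputs. The two-point method of Andrews and Xiong \cite{AX} gives another approach when $\M$ is compact or has bounded geometry.
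\end{remark}

The same argument yields the local theorem of \cite{FO}.

\begin{thm}[Farina--Oc\'ariz \cite{FO}]\label{thm:local}
Let $u\in C^3(\M)$ be a bounded solution of \eqref{eq:poisson} for which \eqref{eq:refined} is an equality at a point $x_0$ with $\nabla u(x_0)\ne0$. Denote by $\Omega$ the component of $x_0$ in $\{\nabla u\neq0\}$. Then:
\begin{itemize}
\item on all of $\Omega$, \eqref{eq:refined} is an equality and $\Ric(\nabla u,\nabla u)=0$;
\item some neighborhood of $x_0$ is isometric to a product $\N\times I$, with $I$ an open interval and $\N$ a totally geodesic, isoparametric hypersurface of nonnegative Ricci curvature;
\item in this product $u(p,s)=\varphi(s)$, where $\varphi$ is bounded, strictly monotone and solves $\varphi''=f(\varphi)$.
\end{itemize}
\end{thm}

Everything rests on identity \eqref{eq:identity} for the function $P=|\nabla u|^2-2F(u)$. The proof in \cite{FO} uses instead a differential inequality for $P$, taken from \cite{FV}, from which the Hessian of $u$ has been eliminated. After showing that $P\equiv0$, it must recover the Hessian by constructing a harmonic function and making a second computation of Bochner type. The same route is taken in \cite{XX}. We keep the Hessian, as a perfect square, and this second stage disappears.

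Several ingredients are borrowed. The function $P$ and the operator $L$ below come from \cite{Mo,FV}, and our identity is their computation with no term discarded. Reading rigidity from a square of this kind is an old idea, used by Weinberger \cite{We} and, on manifolds, for instance in \cite{CFP}. The barrier is a variant of the cutoff arguments of Bernstein and of Cheng and Yau \cite{CY}, and the cut locus is treated by Calabi's trick \cite{Ca}. In Section~\ref{sec:proofs}, the Gronwall argument is Modica's, while the use of the strong maximum principle and the coordinate $H(u)$ follow \cite{CGS,FO}.

Beyond elementary Riemannian geometry, we use only three textbook facts.
\begin{itemize}
\item \emph{Bochner's formula} \cite{Pe}. For $w\in C^3(\M)$,
\[
\tfrac12\Delta|\nabla w|^2=|\nabla^2w|^2+\langle\nabla\Delta w,\nabla w\rangle+\Ric(\nabla w,\nabla w).
\]
\item \emph{Laplacian comparison} \cite{Pe}. Away from a point $q$ and its cut locus, $\Delta d(q,\cdot)\le(m-1)/d(q,\cdot)$.
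\item \emph{The strong maximum principle} \cite[Theorem 3.5]{GT}. Let $X$ be a continuous vector field on a connected open set. If a $C^2$ function $w$ on this set satisfies $\Delta w+\langle X,\nabla w\rangle\ge0$ and attains its maximum, then $w$ is constant.
\end{itemize}

Section~\ref{sec:estimate} contains the identity and the estimate, Section~\ref{sec:geometry} the product structure given by a parallel gradient, and Section~\ref{sec:proofs} the two theorems.

\section{Proof of Proposition \ref{prop:estimate}}\label{sec:estimate}

Let $u\in C^3(\M)$ solve \eqref{eq:poisson}, and put $P:=|\nabla u|^2-2F(u)$. On the open set $\{\nabla u\ne0\}$ define
\[
\nu:=\frac{\nabla u}{|\nabla u|},\qquad
Lw:=\Delta w-\frac{2f(u)}{|\nabla u|}\langle\nu,\nabla w\rangle .
\]
We identify vectors with covectors through $g$.

\begin{lemma}\label{lem:identity}
On $\{\nabla u\neq0\}$ we have
\begin{equation}\label{eq:identity}
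\tfrac12LP=\big|\nabla^2u-f(u)\,\nu\otimes\nu\big|^2+\Ric(\nabla u,\nabla u)\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
The equation gives $\Delta F(u)=\langle\nabla\Delta u,\nabla u\rangle+f(u)^2$, so by Bochner's formula
\[
\tfrac12\Delta P=|\nabla^2u|^2-f(u)^2+\Ric(\nabla u,\nabla u).
\]
Moreover $\frac12\langle\nu,\nabla P\rangle=|\nabla u|\big(\nabla^2u(\nu,\nu)-f(u)\big)$. Hence
\[
\tfrac12LP=|\nabla^2u|^2-2f(u)\nabla^2u(\nu,\nu)+f(u)^2+\Ric(\nabla u,\nabla u),
\]
and the first three terms form the square in \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Subtracting a constant from $F$, we may assume that $c_u=0$. Then $P\le|\nabla u|^2$, and we have to show that $P\le0$. Suppose instead that $P(o)>2\delta^2$ for some $o\in\M$ and $\delta>0$. Set
\[
K:=\sup_\M|f(u)|,\qquad \lambda:=1+K/\delta^2,\qquad h:=e^{\lambda(u-\sup u)} .
\]
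Since $u$ is bounded, $h_0\le h\le1$ for a constant $h_0>0$. Let $r:=d(o,\cdot)$ and $R\ge1$. On the ball $\{r<R\}$ consider the barrier
\[
W:=\delta^2\,\frac{2-h}{\eta^2},\qquad\text{where }\eta:=1-\frac{r^2}{R^2}.
\]
Closed balls are compact, $W\ge\delta^2/\eta^2\to\infty$ as $r\to R$, and $W(o)<P(o)$. So $P-W$ has a positive maximum at some point $y$ of the ball. There $|\nabla u|^2\ge P>\delta^2/\eta^2$, whence
\begin{equation}\label{eq:large}
1\le\frac1\eta\le\frac{|\nabla u|}{\delta}\qquad\text{at }y.
\end{equation}
In particular $L$ is defined near $y$.

We may assume that $r^2$ is smooth near $y$, with $|\nabla r^2|\le2R$ and $\Delta r^2\le4m$ at $y$. This is clear if $y=o$. Otherwise, let $q$ be the midpoint of a minimizing geodesic from $o$ to $y$, and replace $r$ near $y$ by $d(o,q)+d(q,\cdot)$. The new function is smooth near $y$, is at least the old one, and agrees with it at $y$. So $y$ remains a local maximum of $P-W$, and Laplacian comparison gives $\Delta r^2(y)\le2+4(m-1)$.

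From now on we compute at $y$. By \eqref{eq:large} and $Lu=-f(u)$,
\begin{gather*}
|\nabla\eta|\le\frac2R,\qquad L\eta\ge-\frac{4m}{R^2}-\frac{4K}{\delta R},\\
|\nabla h|\le\lambda|\nabla u|,\qquad
Lh=\lambda h\big(\lambda|\nabla u|^2-f(u)\big)\ge h_0|\nabla u|^2 .
\end{gather*}
At a local maximum $L(P-W)\le0$, so $LW\ge LP\ge0$ by Lemma~\ref{lem:identity}. Therefore
\begin{align*}
0\le\frac{\eta^2}{\delta^2}\,LW
&=-Lh+\frac{4\langle\nabla h,\nabla\eta\rangle}{\eta}
+(2-h)\Big(\frac{6|\nabla\eta|^2}{\eta^2}-\frac{2L\eta}{\eta}\Big)\\
&\le-h_0|\nabla u|^2+\frac CR\Big(\frac{|\nabla u|}{\eta}+\frac1{\eta^2}\Big)
\ \le\ \Big(\frac{C'}R-h_0\Big)|\nabla u|^2,
\end{align*}
where the last step is \eqref{eq:large} again, and $C,C'$ depend only on $m$, $K$ and $\delta$. For $R>C'/h_0$ this is a contradiction.
\end{proof}

\section{A geometric lemma for the splitting}\label{sec:geometry}

The next lemma is classical: it is the last step of the Cheeger--Gromoll theorem \cite{CG}. We include its proof.

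\begin{lemma}\label{lem:flow}
Let $v$ be a $C^2$ function on an open set $\Omega\subset\M$ whose gradient is a parallel unit field, and let $\phi_s$ be the flow of $\nabla v$. Let $\N$ be a relatively open subset of $\{v=0\}$ and $I\ni0$ an open interval such that $\Phi(p,s):=\phi_s(p)$ is defined on $\N\times I$.
\begin{itemize}
\item[(i)] $\Phi$ is an isometry from the product $\N\times I$ onto an open subset of $\Omega$, and $v(\Phi(p,s))=s$. The hypersurface $\N$ is totally geodesic and isoparametric, and has nonnegative Ricci curvature.
\item[(ii)] If $\Omega=\M$, one can take $\N=\{v=0\}$ and $I=\R$, and then $\Phi$ is onto $\M$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|\nabla v|=1$, we have $v(\phi_s(x))=v(x)+s$. So the point $\Phi(p,s)$ determines first $s$ and then $p$, and $\Phi$ is injective. A parallel field is a smooth Killing field, so $\phi_s$ preserves $g$ as well as $\nabla v$. For $X\in T_p\N$ and $a\in\R$ this gives
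\[
|d\Phi_{(p,s)}(X,a)|^2=|d\phi_s(X+a\nabla v(p))|^2=|X|^2+a^2 .
\]
Thus $\Phi$ is an isometry onto an open set. In a product, the parallel hypersurfaces $\N\times\{s\}$ are totally geodesic, hence isoparametric, and their Ricci tensor is the restriction of the ambient one. This proves (i).

If $\Omega=\M$, the flow exists for all times because $\M$ is complete and $|\nabla v|=1$. Every $x\in\M$ then equals $\Phi(\phi_{-v(x)}(x),v(x))$, which proves (ii).
\end{proof}

\section{Proof of Theorems \ref{thm:global} and \ref{thm:local}}\label{sec:proofs}

We begin with the local statement.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Again we may assume that $c_u=0$. On $\Omega$ we have $P\le0$ by Proposition~\ref{prop:estimate} and $LP\ge0$ by Lemma~\ref{lem:identity}, while $P(x_0)=0$. By the strong maximum principle $P\equiv0$ on $\Omega$. So both nonnegative terms in \eqref{eq:identity} vanish there:
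\[
\Ric(\nabla u,\nabla u)=0,\qquad \nabla^2u=f(u)\,\nu\otimes\nu .
\]
For any vector $X$, the component of $\nabla_X\nabla u$ orthogonal to $\nu$ is $|\nabla u|\,\nabla_X\nu$. By the second equation it is zero, so $\nu$ is parallel.

Since $2F(u)=|\nabla u|^2>0$ on $\Omega$, the function
\[
H(t):=\int_{u(x_0)}^t\frac{d\tau}{\sqrt{2F(\tau)}}
\]
is well defined and strictly increasing on the open interval $u(\Omega)$, and $v:=H(u)$ satisfies $\nabla v=\nu$ and $v(x_0)=0$. Lemma~\ref{lem:flow}(i), applied to a small neighborhood $\N$ of $x_0$ in $\{v=0\}$ and a small interval $I$, gives the splitting. It also gives $u(\Phi(p,s))=\varphi(s)$ with $\varphi:=H^{-1}$. This function is bounded because $u$ is. It satisfies $\varphi'=\sqrt{2F(\varphi)}>0$, and hence $\varphi''=f(\varphi)$.
\end{proof}

For the global statement it remains to see that $\Omega=\M$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
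As $F\ge0$, we have $c_u\ge0$. So Proposition~\ref{prop:estimate} gives \eqref{eq:modica}, and the equality at $x_0$ forces $c_u=0$.

We claim that $F(u)>0$ everywhere. Suppose that $F(a)=0$ for some value $a=u(x_1)$. Then $a$ minimizes $F$, so $F'(a)=0$. As $u$ is bounded, \eqref{eq:modica} and Taylor's formula give a constant $A$ with
\[
|\nabla u|\le\sqrt{2F(u)}\le A\,|u-a|\qquad\text{on }\M.
\]
Gronwall's inequality along the geodesics issuing from $x_1$ yields $u\equiv a$, which is excluded. The claim follows.

In particular $|\nabla u(x_0)|^2=2F(u(x_0))>0$, and the previous proof applies. By continuity, $|\nabla u|^2=2F(u)$ on $\overline\Omega$. By the claim, the connected set $\overline\Omega$ therefore contains no critical point of $u$, so it coincides with $\Omega$. Being open and closed, $\Omega$ is all of $\M$. Lemma~\ref{lem:flow}(ii) now shows that $\M$ is isometric to $\N\times\R$, with $u(p,s)=\varphi(s)$ as above.
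\end{proof}

\end{document}
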